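\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\dR}{{\mathbb{R}}}
\newcommand{\sL}{{\mathcal{L}}}
\newcommand{\sT}{{\mathcal{T}}}
\newcommand{\sA}{{\mathcal{A}}}
\newcommand{\sC}{{\mathcal{C}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Norms and Flat Densities in Random Balanced Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random balanced sample (RBS) of size $n$ consists of $n$ random variables, uniform on $[-1,1]$, with sum zero. For $n=3,4$, Robson and Gerow found RBS densities that depend only on $\max|x_k|$. Bubenik and Holbrook excluded such densities for $5\leq n\leq250$, and conjectured that their criterion for nonexistence holds for all $n\geq6$. We prove this conjecture. We also show that the obstruction is far more general: for $n\geq5$, no RBS density is a function of a permutation--invariant norm, whatever the norm. The invariance cannot be dropped. In the positive direction, for every $n\geq4$ we construct a RBS density of the form $\sum u(x_k)$ that lies between $1/5$ and $9$ times the uniform density. The least possible relative deviation of a RBS density from the uniform density is shown to be asymptotic to $\sqrt{\pi/(10n)}$.
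\end{abstract}

\maketitle

\section{Introduction} \label{section:1}

This article is about the shapes that the density of a random balanced sample can have. The oldest such densities are functions of a single symmetric norm, and we determine exactly the sample sizes for which densities of that kind exist. We also find a different extension of the oldest example, one that works for every sample size and leads to densities that are very nearly constant.

\begin{defn}
A random vector $\vec X=(X_1,\dots,X_n)$ is a \emph{random balanced sample} (RBS) if each $X_k$ is uniform on $[-1,1]$ and $\vec X$ takes its values in the hyperplane
\[
   H=\{\vec x\in\dR^n: x_1+\dots+x_n=0\}.
\]
We write $M(n)=H\cap[-1,1]^n$, and throughout $N=n-1$ is the dimension of $H$.
\end{defn}

An average taken over a RBS is unbiased for every integrand and exact for linear ones, so these distributions are basic tools of antithetic sampling. See \cite{CCFR} for a recent account and \cite{GH96} for fractal examples. The obvious candidate for a RBS does not work.

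\begin{exmp}
If $\vec U$ is uniformly distributed on the hexagon $M(3)$, then $U_1$ has density $(2-|x|)/3$ on $[-1,1]$. Robson observed that a density proportional to $\|\vec x\|_\infty=\max|x_k|$ corrects this bias exactly, and Gerow \cite{Gerow} found that the same formula works on $M(4)$. (For this history see \cite{BH}. The case $n=3$ also arises in the Colonel Blotto game, where solutions with circular and hexagonal level sets are classical \cite{GW}.)
\end{exmp}

Densities of the form $f(\|\vec x\|_\infty)$ on $M(n)$ are called \emph{Gerow--Robson} (G--R) densities. Gerow and Holbrook \cite{GH90} showed that none of them gives a RBS when $n=5$. Bubenik and Holbrook \cite{BH} found a sufficient condition for nonexistence in terms of the roots of a polynomial $B_n$. They checked it by computer for $6\leq n\leq250$ and conjectured it for all $n\geq6$. A parallel fact is known for the Euclidean norm: a spherically symmetric distribution with uniform marginals exists only in dimension at most 3 (see Perlman and Wellner \cite{PW}), which on $H$ again means $n\leq4$. Bernard, M\"uller and Oesting \cite{BMO} study the analogous question for $\ell_p$ norms on $\dR^n$, where there is no balance condition.

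Our main result, Theorem~\ref{thm:main} in \S\ref{section:3}, accounts for the common threshold. \emph{For $n\geq5$ there is no permutation--invariant norm on $H$ of which some RBS density is a function.} The theorem also covers singular distributions, and convex bodies that are not centrally symmetric. Without permutation invariance it fails for every even $n\geq6$. In \S\ref{section:4} we return to the maximum norm. We prove the conjecture of \cite{BH} about $B_n$ in full, and show that the best G--R density misses uniform marginals by asymptotically $1/(16n)$.

Bubenik and Holbrook also constructed, by a method of redistribution, RBS densities for arbitrary $n$ with all of $M(n)$ as support. No upper or lower bounds are given for these, and already for $n=4$ the density is unbounded. In \S\ref{section:2} we construct RBS densities that are bounded above and below by absolute constants, and we find asymptotically how flat a RBS density can be. The proofs in \S\ref{section:3} do not depend on \S\ref{section:2}.

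\section{Flat densities} \label{section:2}

\subsection{Goals}

In this section $n\geq4$, the vector $\vec U$ is uniform on $M(n)$, and densities are taken relative to the law of $\vec U$. Full support is a qualitative form of robustness. A bound $c\leq h\leq C$ on the density is a quantitative one: every region of $M(n)$ is then sampled at a rate comparable to its volume. It also allows one to sample from $h$ by rejection, using on average $C$ copies of $\vec U$. We first obtain such bounds with constants independent of $n$, and then bring the constants as close to 1 as possible.

\subsection{Sums of uniform variables}

Let $\psi_m$ be the density of a sum of $m$ independent variables uniform on $[-1,1]$. It is even, it is nonincreasing on $[0,\infty)$, and
\begin{equation}\label{E:rec}
   \psi_{m+1}(x)=\frac12\int_{x-1}^{x+1}\psi_m,\qquad
   \psi_{m+1}'(x)=\frac{\psi_m(x+1)-\psi_m(x-1)}2 .
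\end{equation}
Laplace's method, applied to $\psi_m(x)=\frac1{2\pi}\int(\frac{\sin s}{s})^m\cos(sx)\,ds$, gives the standard estimates
\begin{equation}\label{E:local}
   \psi_m(0)\sim\sqrt{\frac3{2\pi m}},\qquad
   \frac{\psi_m(x)}{\psi_m(0)}=1-\frac{3x^2}{2m}+O(m^{-2})\quad(|x|\leq1).
\end{equation}
We abbreviate $\psi=\psi_N$ and $\chi=\psi_{N-1}$. Then $U_1$ has density $\psi(x)/(2\psi_n(0))$ on $[-1,1]$, and $(U_1,U_2)$ has density $\chi(x+y)/(4\psi_n(0))$ on $[-1,1]^2$. Hence a permutation--invariant function $h\geq0$ is a RBS density exactly when
\begin{equation}\label{E:crit}
   E[h(\vec U)\mid U_1=x]=\frac{\psi_n(0)}{\psi(x)}.
\end{equation}

\begin{lem} \label{lem:spline}
Let $m\geq2$ and $N\geq3$.
\begin{enumerate}
\item[(a)] $x\psi(x)=\frac N2\int_{-1}^1y\chi(x-y)\,dy$, and $\psi(0)=-N\int_0^1y\chi'(y)\,dy$.
\item[(b)] The function $-\psi_m'(x)/x$ is nonincreasing on $(0,\infty)$.
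\item[(c)] For $0\leq y\leq1$, the function $x\mapsto\psi_m(y+x)+\psi_m(y-x)$ is concave on $[-1,1]$. In particular $\psi_m$ is concave there.
\item[(d)] $\frac2N\psi(0)\leq-\psi''(0)\leq\frac3N\psi(0)$, and $\psi(x)\geq\psi(0)(1-\frac{3x^2}{2N})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first identity says that, given a sum equal to $x$, each of the $N$ summands has mean $x/N$. Differentiating it at $x=0$ gives the second.

(b) By Archimedes' theorem, $\psi_m$ is the density of one coordinate of a sum of $m$ independent uniform unit vectors in $\dR^3$. As is familiar from the theory of random flights, that sum has density $-\psi_m'(x)/(2\pi x)$ at distance $x$ from the origin. Now $-\psi_2'(x)/x=1/(4x)$ on $(0,2)$, and $-\psi_3'(x)/x=\min\{1/4,(3-x)/(8x)\}$ on $(0,3)$. So the claim holds for $m=2,3$. It follows for all $m\geq2$, since a convolution of radially nonincreasing densities is radially nonincreasing.

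(c) The function $\psi_2$ is concave on $[-2,2]$. For $m\geq3$ put $\eta=\psi_{m-2}$, so that $4\psi_m''(z)=\eta(2+z)-2\eta(z)+\eta(2-z)$ almost everywhere. The numbers $a=|y+x|$ and $b=|y-x|$ satisfy $a+b\leq2$. Therefore
\[
  \eta(2-a)\leq\eta(b),\quad \eta(2-b)\leq\eta(a),\quad \eta(2+a)\leq\eta(a),\quad \eta(2+b)\leq\eta(b).
\]
Adding these gives $\psi_m''(a)+\psi_m''(b)\leq0$.

(d) By \eqref{E:rec}, $\psi''(0)=\chi'(1)$. By (b) and (c), $-\chi'(1)y\leq-\chi'(y)\leq-\chi'(1)$ for $0<y\leq1$. Inserting this in (a) gives the bounds on $\psi''(0)$. Finally (b) gives $-\psi'(x)\leq-\psi''(0)x$ for $x\geq0$, and we integrate.
\end{proof}

\subsection{Additive densities}

On $M(3)$ we have $\|\vec x\|_\infty=\frac12\sum|x_k|$. Robson's density can therefore be read either as a function of a norm or as a sum of functions of single coordinates. It is the second reading that extends to all $n$. Additive functions arise naturally when the $L^2$ norm is minimized under marginal constraints (compare \cite{GMZ} for the cube), and the difficulty lies in proving positivity.

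\begin{thm} \label{thm:additive}
For each $n\geq4$ there is a positive, even, continuous, convex function $u_n$ on $[-1,1]$ such that $h_n(\vec x)=\sum_{k=1}^nu_n(x_k)$ is a RBS density, and
\[
   \tfrac15\leq h_n\leq9\quad\text{on } M(n).
\]
It is the only RBS density of the form $\sum v_k(x_k)$ with integrable $v_k$, and it is the unique minimizer of $E[h(\vec U)^2]$ among all RBS densities $h$.
\end{thm}

\begin{proof}
Let $\sC$ be the space of even continuous functions on $[-1,1]$. For $u\in\sC$ we have $E[\sum u(U_k)\mid U_1=x]=\sT u(x)/\psi(x)$, where
\[
   \sT u(x)=\psi(x)u(x)+\frac N2\int_0^1\bigl(\chi(y+x)+\chi(y-x)\bigr)u(y)\,dy .
\]
By \eqref{E:crit} we want $\sT u$ to be constant. Put
\[
   k(x,y)=\chi(y)-\frac{\chi(y+x)+\chi(y-x)}2,\qquad
   \sA u(x)=\frac N{\psi(x)}\int_0^1k(x,y)u(y)\,dy ,
\]
so that
\begin{equation}\label{E:TA}
   \sT u(x)-\sT u(0)=\psi(x)\,(u-\sA u)(x)-\psi(0)u(0).
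\end{equation}
By Lemma~\ref{lem:spline}(c), $k(\cdot,y)$ is convex. It is also even and vanishes at $0$. Thus $k\geq0$, the operator $\sA$ is positive, and $\sA u(0)=0$.

We claim that $w(x)=1+8|x|$ satisfies $\sT w\geq\sT w(0)$. Since $\sT1=n\psi$, Lemma~\ref{lem:spline}(a) shows that on $[0,1]$
\[
   \sT w=n\psi+8\Gamma,\qquad\text{where }\ \Gamma(x)=N\int_0^1y\chi(x-y)\,dy .
\]
This is concave on $[0,1]$ by (c), so it is enough to check the claim at $x=1$. We have
\begin{align*}
   \Gamma(1)-\Gamma(0)&=N\int_0^1(1-2y)\chi(y)\,dy=N\int_0^1(1-y)\,\frac{-\chi'(y)}y\,y^2\,dy\\
   &\geq\frac N4\int_0^1\frac{-\chi'(y)}y\,y^2\,dy=\frac{\psi(0)}4 .
\end{align*}
Here we used (b) and Chebyshev's inequality for two nonincreasing functions under the measure $3y^2\,dy$, and then (a). On the other hand, (d) gives $n(\psi(0)-\psi(1))\leq\frac{3n}{2N}\psi(0)\leq2\psi(0)$. The claim follows.

By \eqref{E:TA} the claim means that
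\begin{equation}\label{E:super}
   w-\sA w\geq\psi(0)/\psi\geq1 .
\end{equation}
In particular $\sA w\leq\frac89w$, so $\sA$ is a contraction of $\sC$ in the norm $\sup|u|/w$. Hence $(I-\sA)^{-1}=\sum_j\sA^j$ exists and is positive. Let $u_*=(I-\sA)^{-1}(\psi(0)/\psi)$. Then $u_*(0)=1$, and $\sT u_*$ is constant by \eqref{E:TA}. By \eqref{E:super}, $1\leq u_*\leq w$. The function
\[
   u_*=\frac1\psi\cdot\Bigl(\psi(0)+N\int_0^1k(\cdot,y)u_*(y)\,dy\Bigr)
\]
is a product of two positive even convex functions, so it is convex. Since $E|U_1|\leq\frac12$, the number $\mu=Eu_*(U_1)$ lies in $[1,5]$. Thus $u_n=u_*/(n\mu)$ gives a RBS density with the stated bounds.

An additive function has the same mean under all RBS distributions. For any RBS density $h$ we therefore have $E[hh_n]=E[h_n^2]$, and so
\[
   E[h^2]=E[h_n^2]+E[(h-h_n)^2].
\]
This proves minimality. If $h$ is additive too, then also $E[h^2]=E[hh_n]$, which forces $h=h_n$ almost everywhere.
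\end{proof}

The same operators let us repair any small error in the marginals.

\begin{lem} \label{lem:repair}
For every $r\in\sC$ there is $v\in\sC$ with $E[\sum v(U_k)\mid U_1=x]=r(x)$ and $\|v\|_\infty\leq90\|r\|_\infty$.
\end{lem}

\begin{proof}
Let $v_0=(I-\sA)^{-1}r$. By \eqref{E:super}, $\|v_0\|_\infty\leq9\|r\|_\infty$. Since $v_0(0)=r(0)$, \eqref{E:TA} shows that $\sT v_0-\psi r$ is the constant $c=N\int_0^1\chi v_0$, and $|c|\leq9N\psi(0)\|r\|_\infty$. The constant $\sT u_*$ is at least $\sT1(0)=n\psi(0)$. Take $v=v_0-cu_*/\sT u_*$.
\end{proof}

\subsection{The flattest densities}

Let $V$ be uniform on $[-1,1]$, and put
\[
   q(x)=x^2-\tfrac13,\qquad \sigma^2=Eq(V)^2=\tfrac4{45},\qquad Q=\frac1{\sqrt n}\sum_{k=1}^nq(U_k).
\]
By \eqref{E:local} and $\psi_n(0)=\int_0^1\psi$, the right side of \eqref{E:crit} is
\begin{equation}\label{E:target}
   \frac{\psi_n(0)}{\psi(x)}=1+\frac3{2n}q(x)+O(n^{-2}).
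\end{equation}
This suggests reweighting $\vec U$ by a function of $Q$.

\begin{lem} \label{lem:fourier}
For each fixed $\lambda\in\dR$ there are complex numbers $\zeta_n\to e^{-\sigma^2\lambda^2/2}$ such that, uniformly for $|x|\leq1$,
\[
   E[e^{i\lambda Q}\mid U_1=x]=e^{i\lambda q(x)/\sqrt n}\,\zeta_n+o(1/n).
\]
The left side is even and continuous in $x$.
\end{lem}

\begin{proof}
Let $\theta=\lambda/\sqrt n$ and $\varphi(s,\theta)=Ee^{isV+i\theta q(V)}$, an even function of $s$. By Fourier inversion the left side equals $e^{i\theta q(x)}I_\theta(x)/I_0(x)$, where
\[
   I_\theta(x)=\int_{\dR}\varphi(y/\sqrt N,\theta)^N\cos(xy/\sqrt N)\,dy .
\]
There is $c>0$ such that $|\varphi(s,\theta)|\leq(1+cs^2)^{-1/2}$ for all $s$ and all small $\theta$. For small $s$ this follows from Taylor's formula, since $(V,q(V))$ has nonsingular covariance. For large $s$ it follows by integration by parts, and for the remaining $s$ by continuity from $|\varphi(s,0)|<1$.

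For large $N$, then, $|\varphi(y/\sqrt N,\theta)|^N\leq(1+cy^2/6)^{-3}$. As $V$ and $q(V)$ are uncorrelated, $\varphi(y/\sqrt N,\theta)^N\to e^{-y^2/6-\sigma^2\lambda^2/2}$. Write the cosine as $1-x^2y^2/(2N)+O(y^4/N^2)$. Dominated convergence gives
\[
   I_\theta(x)=I_\theta(0)\Bigl(1-\frac{3x^2}{2N}+o(1/N)\Bigr),\qquad I_\theta(0)\to\sqrt{6\pi}\,e^{-\sigma^2\lambda^2/2}.
\]
This also applies with $\lambda=0$, so we may take $\zeta_n=I_\theta(0)/I_0(0)$.
\end{proof}

\begin{thm} \label{thm:flat}
Let $\epsilon_n$ be the infimum of $\|h-1\|_{L^\infty(M(n))}$ over all RBS densities $h$. Then
\[
   \lim_{n\to\infty}\sqrt n\,\epsilon_n=\sqrt{\pi/10}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fourier}, $Q$ converges in law to a centered normal variable $W$ of variance $\sigma^2$. The joint density of any $j\leq\lceil n/2\rceil$ coordinates of $\vec U$, relative to independent uniform variables, is at most $\psi_{n-j}(0)/\psi_n(0)=O(1)$. Splitting $Q$ into two halves we get $EQ^2=O(1)$, and so $E|Q|\to E|W|=\sigma\sqrt{2/\pi}$. By \eqref{E:target}, $\sqrt n\,EQ\to-\frac32\sigma^2$. Every RBS density has $E[hQ]=0$, whence
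\[
   |EQ|=|E[(h-1)Q]|\leq\|h-1\|_\infty E|Q| .
\]
Therefore $\liminf\sqrt n\,\epsilon_n\geq\frac32\sigma\sqrt{\pi/2}=\sqrt{\pi/10}$.

For the converse, fix a finite real sum $\Theta(y)=\sum a_j\sin(\lambda_jy)$ with $|\Theta|\leq1$ and $\beta=E\Theta'(W)>0$. Take imaginary parts in Lemma~\ref{lem:fourier} and expand $e^{i\lambda q(x)/\sqrt n}$. The quadratic term contributes $o(1/n)$, because $\operatorname{Im}\zeta_n\to0$. We obtain, uniformly in $x$,
\[
   E[\Theta(Q)\mid U_1=x]=m_n+\frac{\beta_n}{\sqrt n}\,q(x)+o(1/n),
\]
where $m_n\to0$ and $\beta_n\to\sum a_j\lambda_je^{-\sigma^2\lambda_j^2/2}=\beta$. Regard $Q$ as a function on $M(n)$. By \eqref{E:target}, the function
\[
   h_0=1+\frac3{2\beta_n\sqrt n}\bigl(\Theta(Q)-m_n\bigr)
\]
satisfies \eqref{E:crit} up to an error in $\sC$ of size $o(n^{-3/2})$. Lemma~\ref{lem:repair} removes this error by adding a function $\sum v(x_k)$ of size $o(n^{-1/2})$. The resulting $h$ is positive for large $n$, so it is a RBS density, and $\limsup\sqrt n\,\epsilon_n\leq3/(2\beta)$.

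Finally, $\beta=E[W\Theta(W)]/\sigma^2$. If $\Theta$ is a Fej\'er mean of high order of the square wave $\sgn\sin(\lambda y)$, with $\lambda>0$ small, then $\beta$ is as close as we please to $E|W|/\sigma^2=\sqrt{2/\pi}/\sigma$. This matches the lower bound.
\end{proof}

\section{Radial densities} \label{section:3}

Let $K$ be a convex body in $H$ with $0$ in its interior, and let $\|\vec x\|_K=\min\{r\geq0:\vec x\in rK\}$ be its gauge. In this section $\vec U$ is uniform on $K$. In polar form $\vec U=S\vec Z$, where $S=\|\vec U\|_K$ has density $Ns^{N-1}$ on $[0,1]$ and is independent of $\vec Z\in\partial K$.

We call $\vec X$ \emph{$K$--radial} if it is distributed as $R\vec Z$ for some $R\geq0$ independent of $\vec Z$. Every distribution with a density of the form $f(\|\vec x\|_K)$ on $H$ is $K$--radial, but we do not require $R$ to have a density. The G--R densities belong to the case $K=M(n)$.

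\begin{thm} \label{thm:main}
Let $n\geq5$, and let $K\subset H$ be any convex body that is invariant under permutations of the coordinates. Then no $K$--radial random vector is a RBS.
\end{thm}

The theorem applies to all $\ell_p$ norms on $H$, to the range $\max x_k-\min x_k$, and to one--sided gauges such as $\max x_k$. The bound on $n$ is best possible, by the examples of Robson and Gerow. For a given $K$ there is at most one $K$--radial RBS distribution, since $R$ must be bounded and $ER^j\,E|Z_1|^j=1/(j+1)$ determines its moments. Thus those two examples are the only G--R densities that give a RBS for any $n\geq3$.

For the proof, suppose that $n\geq5$, that $K$ is permutation invariant, and that $\vec X=R\vec Z$ is a RBS. Then $R$ is bounded and almost surely positive. After dilating $K$ we may assume $0<R\leq1$. Taking $R,S,\vec Z$ independent, we have the identity
\begin{equation}\label{E:swap}
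   S\vec X=R\vec U .
\end{equation}
Since $X_1$ is uniform, the common density of $SX_1$ and $RU_1$ is
\begin{equation}\label{E:ell}
   \ell(t)=\frac N{2(N-1)}\bigl(1-|t|^{N-1}\bigr)\qquad(|t|\leq1).
\end{equation}
This density is very flat at $0$, and we first transfer the flatness to $K$. Let $p$ be the density of $U_1$. It is proportional to the volume of the section $K\cap\{x_1=t\}$, so it is bounded, log--concave, and positive and continuous near $0$.

\begin{prop} \label{prop:flat}
We have $E[1/R]<\infty$, and $0\leq p(0)-p(t)\leq p(0)|t|^{N-1}$ for $|t|<1$.
\end{prop}

\begin{proof}
For almost every $t$ we have $E[R^{-1}p(t/R)]=\ell(t)$. Let $t\to0$ through such values. Fatou's lemma gives $E[1/R]<\infty$, and then dominated convergence gives $p(0)E[1/R]=\ell(0)$. Hence, for almost every $|t|<1$,
\begin{equation}\label{E:deficit}
   E\bigl[R^{-1}(p(0)-p(t/R))\bigr]=p(0)\,E[R^{-1}]\,|t|^{N-1}.
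\end{equation}
Being unimodal, $p$ is monotone on at least one side of $0$; say it is nonincreasing on $[0,\infty)$. For $t\geq0$ we then have $p(t/R)\leq p(t)$. So \eqref{E:deficit} gives the stated inequality for almost every $t\in[0,1)$, and by monotonicity for all such $t$. In particular the concave function $\log p$ has right derivative zero at $0$, so that $0$ is a maximum point. Thus $p$ is monotone on the other side too, and the same argument applies there.
\end{proof}

\begin{rem}
This already disposes of G--R densities for all $n\geq5$. If $K=M(n)$, then $p$ is proportional to $\psi$ on $[-1,1]$, and $\psi''(0)<0$ by Lemma~\ref{lem:spline}(d), whereas $N-1\geq3$. For general $K$ more is needed, because $p$ can be constant near $0$. This happens for the range norm.
\end{rem}

Let $\vec\nu(\vec x)\in H$ be the gradient of $\|\cdot\|_K$ within $H$. It is bounded, and it exists at almost every point of $\partial K$. Put $\vec e=(1,-\frac1N,\dots,-\frac1N)\in H$, and note that $\langle\vec\nu,\vec e\rangle=\frac nN\nu_1$.

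We shall use the stability theorem of Figalli, Maggi and Pratelli \cite{FMP} for the Brunn--Minkowski inequality, in the following form. Let $A,B\subset\dR^m$ be convex bodies whose volumes satisfy $\frac12\leq|A|/|B|\leq2$, and let $\lambda=(|A|/|B|)^{1/m}$. Then for some $\vec z\in\dR^m$,
\begin{equation}\label{E:FMP}
   \left(\frac{|A\,\triangle\,(\vec z+\lambda B)|}{|A|}\right)^2\leq
   C(m)\left(\frac{|A+B|^{1/m}}{|A|^{1/m}+|B|^{1/m}}-1\right).
\end{equation}

\begin{prop} \label{prop:sign}
Wherever $\vec\nu(\vec x)$ exists, $x_k\nu_k(\vec x)\geq0$ for all $k$.
\end{prop}

\begin{proof}
By symmetry we may take $k=1$. Let $H_0=H\cap\{x_1=0\}$, of dimension $m=N-1$, and let $K_t=\{\vec y\in H_0:\vec y+t\vec e\in K\}$. Each $K_t$ is invariant under permutations of the last $N$ coordinates, and these have no common fixed point in $H_0$ other than $0$. So each nonempty $K_t$ has centroid $0$.

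Let $t\downarrow0$. By Proposition~\ref{prop:flat}, $|K_{\pm t}|=|K_0|(1+O(t^3))$. By convexity, $K_t+K_{-t}\subset2K_0$. Thus \eqref{E:FMP} provides $\vec z_t\in H_0$ with
\[
   |K_t\,\triangle\,(\vec z_t+\lambda_tK_{-t})|=O(t^{3/2}),\qquad\lambda_t=1+O(t^3).
\]
The two sets meet for small $t$, so they stay in a bounded region. They have equal volumes, and comparing their centroids gives $\vec z_t=O(t^{3/2})$. Since the sets $K_{-t}$ are convex and uniformly bounded, it follows that
\begin{equation}\label{E:symdiff}
   |K_t\,\triangle\,K_{-t}|=O(t^{3/2})=o(t).
\end{equation}

For a unit vector $\theta\in H_0$ let $\rho(\theta,t)=\max\{r:r\theta\in K_t\}$. On the interior of the interval where $K_t\neq\emptyset$, this is positive, continuous in $\theta$, and concave in $t$. Let $\rho_+'(\theta)\leq\rho_-'(\theta)$ be its right and left derivatives at $t=0$. In polar coordinates,
\[
   |K_t\,\triangle\,K_{-t}|=\frac1m\int|\rho(\theta,t)^m-\rho(\theta,-t)^m|\,d\theta .
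\]
Divide by $t$. By \eqref{E:symdiff} and Fatou's lemma, $\rho_+'+\rho_-'=0$ for almost every $\theta$. For such $\theta$ we have $\rho_+'\leq0\leq\rho_-'$, so concavity gives $\rho(\theta,t)\leq\rho(\theta,0)$ throughout the interval. By continuity this holds for all $\theta$, that is, $K_t\subset K_0$.

The projection $\vec x\mapsto\vec x-x_1\vec e$ therefore maps the interior of $K$, and hence all of $K$, into $K$. Using the convexity of the gauge,
\[
   \|\vec x\|_K\geq\|\vec x-x_1\vec e\|_K\geq\|\vec x\|_K-\frac nN\,x_1\nu_1(\vec x). \qedhere
\]
\end{proof}

\begin{prop} \label{prop:stein}
The random vector $\vec\xi=\vec\nu(\vec Z)/R$ is integrable and satisfies, almost surely,
\[
   \sum_k\xi_k=0,\qquad\sum_k|\xi_kX_k|=1,\qquad
   E\bigl[\,|\xi_k|\bigm|X_k\bigr]=\frac Nn|X_k|^{N-2}.
\]
\end{prop}

\begin{proof}
Integrability follows from $E[1/R]<\infty$. The first identity says that $\vec\nu\in H$. Euler's identity gives $\sum\xi_kX_k=\|\vec Z\|_K=1$, and the terms are nonnegative by Proposition~\ref{prop:sign}.

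If $\vec n$ is the outer unit normal at $\vec z\in\partial K$, then $\vec\nu=\vec n/\langle\vec z,\vec n\rangle$, and $\vec Z$ has density $\langle\vec z,\vec n\rangle/(N|K|)$ with respect to surface area. So the divergence theorem reads
\[
   E[\partial_{\vec e}F(\vec U)]=N\,E[F(\vec Z)\langle\vec\nu(\vec Z),\vec e\rangle]=n\,E[F(\vec Z)\nu_1(\vec Z)].
\]
Apply this to $F(\vec x)=\varphi(rx_1)/r$, with $\varphi\in C^1(\dR)$, and integrate in $r$ against the law of $R$. By \eqref{E:ell},
\[
   n\,E[\varphi(X_1)\xi_1]=E\varphi'(RU_1)=\int_{-1}^1\varphi'\ell
   =\frac N2\int_{-1}^1\varphi(t)\sgn(t)|t|^{N-2}\,dt .
\]
Hence $E[\xi_1\mid X_1]=\frac Nn\sgn(X_1)|X_1|^{N-2}$. Since $|\xi_1|=\xi_1\sgn X_1$ almost surely, the last identity follows for $k=1$, and by symmetry for all $k$.
\end{proof}

These three identities turn out to be incompatible. Roughly, when $|X_k|$ is near 1 the term $|\xi_kX_k|$ uses up most of the total, so the weight that balances $\xi_k$ must sit on small coordinates. But small coordinates carry very little weight on average. The next lemma makes this precise.

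\begin{lem} \label{lem:pointwise}
Let $\vec x,\vec\xi\in\dR^n$ satisfy $\sum\xi_k=0$ and $\sum|\xi_kx_k|=1$. Then
\[
   \sum_k\Bigl(|\xi_k|\bigl(\tfrac12+|x_k|\bigr)-1\Bigr)_+\leq\sum_k|\xi_k|\bigl(\tfrac12-|x_k|\bigr)_+ .
\]
\end{lem}

\begin{proof}
Let $I$ index the positive terms on the left. If $I$ is empty there is nothing to prove. If $I=\{i\}$, the right side is at least
\[
   \sum_{k\neq i}|\xi_k|\bigl(\tfrac12-|x_k|\bigr)\geq\tfrac12|\xi_i|-(1-|\xi_ix_i|),
\]
which is the left side. If $|I|\geq2$, the left side minus $\sum_{k\in I}|\xi_k|(\frac12-|x_k|)$ equals $2\sum_{k\in I}|\xi_kx_k|-|I|\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:pointwise} to $\vec X$ and $\vec\xi$, and take expectations. Put $\phi(t)=\frac Nnt^{N-2}(\frac12+t)-1$. Proposition~\ref{prop:stein} and the conditional Jensen inequality give
\[
   \int_0^1\phi(t)_+\,dt\leq\frac Nn\int_0^{1/2}t^{N-2}\bigl(\tfrac12-t\bigr)\,dt=\frac{2^{-N}}{n(N-1)} .
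\]
The function $\phi$ is convex, with $\phi(1)=\frac{N-2}{2n}$ and $\phi'(1)=\frac{N(3N-4)}{2n}>\phi(1)$. It lies above its tangent at $1$, so
\[
   \int_0^1\phi(t)_+\,dt\geq\frac{\phi(1)^2}{2\phi'(1)}=\frac{(N-2)^2}{4nN(3N-4)} .
\]
Together these give
\[
   2^N(N-1)(N-2)^2\leq4N(3N-4).
\]
But $N\geq4$, so $(N-2)^2\geq N$ and the left side is at least $16N(N-1)$. This exceeds the right side, a contradiction.
\end{proof}

The densities $h_n$ of Theorem~\ref{thm:additive} are convex and permutation invariant. So the sublevel sets of a RBS density can all be convex and permutation invariant; Theorem~\ref{thm:main} says that they cannot all be dilates of one body. We now show that the invariance hypothesis is needed as well, and that it cannot be weakened to invariance under a transitive group of permutations.

\begin{prop} \label{prop:example}
Let $n=2m\geq6$ and $\epsilon=1/(4n)$. The centrally symmetric convex body
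\[
   K=\Bigl\{\vec x\in M(n):\sum_{k=1}^m|x_k+x_{m+k}|\leq\epsilon\Bigr\}
\]
carries a RBS density of the form $f(\|\vec x\|_K)$.
\end{prop}

\begin{proof}
Put $z_k=x_k+x_{m+k}$. Given $\vec z$, each $x_k$ with $k\leq m$ ranges over $[-1,1]\cap[z_k-1,z_k+1]$, an interval of length $2-|z_k|$. Let $\omega(s)$ be proportional to the integral of $\prod_{k=2}^m(1-|z_k|/2)$ over
\[
   \Bigl\{(z_2,\dots,z_m):\ \sum z_k=-s,\ \ \sum|z_k|\leq\epsilon-|s|\Bigr\},
\]
normalized so that $\int\omega=1$. The density $p$ of $U_1$ is even, and $p(t)/p(0)=\int_{t-1}^\infty\omega$ for $0\leq t\leq1$. Thus $p(t)/p(0)=P\{T\geq t\}$ for $t\geq0$, where $T$ has an atom of mass $\frac12$ at $1$ and density $\omega(1-t)$ on $(0,1)$.

By Pr\'ekopa's theorem that marginals of log--concave functions are log--concave, the even function $\omega$ is log--concave. For the same reason, the integral defining $\omega(s)$ can only increase if $\sum z_k=-s$ is replaced by $\sum z_k=0$. For $0\leq s\leq\epsilon$ the new domain is the domain for $s=0$ scaled by $1-s/\epsilon$. It has dimension $m-2\geq1$, and the integrand lies in $[\frac12,1]$. Hence
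\[
   \omega(s)\leq\omega(0)\bigl(1-s/(2\epsilon)\bigr)\leq\omega(0)e^{-2ns}\qquad(0\leq s\leq\epsilon).
\]
By log--concavity $e^{2ns}\omega(s)$ is nonincreasing for $s\geq0$. Since $\omega$ vanishes beyond $\epsilon$, it follows that
\[
   \kappa(u)=e^{(N-2)u}\,\omega(1-e^{-u})\qquad(u\geq0)
\]
is nonincreasing, with compact support.

Write $\sL$ for the Laplace transform, so that $ET^a=\frac12+\sL\kappa(a+N-1)$. Let $\Pi$ be the positive measure $-d\kappa$, of mass $\kappa(0)$. The usual renewal expansion
\[
   \frac1{z(\frac12+\sL\kappa(z))}=\frac1{z/2+\kappa(0)-\sL\Pi(z)}
   =\sum_{j\geq0}\frac{(\sL\Pi(z))^j}{(z/2+\kappa(0))^{j+1}}\qquad(z>0)
\]
shows that the left side is $\sL\gamma(z)$ for some function $\gamma\geq0$. Taking $z=N-1$, we see that $(N-1)e^{-(N-1)u}\gamma(u)$ is a probability density on $(0,\infty)$. Let $-\log R'$ have this density, independently of $T$. Then $E(TR')^a=(N-1)/(a+N-1)$ for $a\geq0$, and so
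\[
   E\,p(t/R')=p(0)\,P\{TR'\geq|t|\}=p(0)(1-|t|^{N-1})\qquad(|t|\leq1).
\]

Let $R$ have law $r\,P\{R'\in dr\}/ER'$, and put $\vec X=R\vec Z$. The density $E[R^{-1}p(t/R)]$ of $RU_1$ is proportional to $\ell$, hence equal to it. By \eqref{E:swap}, $X_1$ has the moments of the uniform law on $[-1,1]$, so it is uniform. The permutations that preserve $K$ act transitively on the coordinates, so $\vec X$ is a RBS. It has a density of the required form because $R$ has a density.
\end{proof}

\section{Gerow--Robson densities} \label{section:4}

We now take $K=M(n)$ and keep the notation $\vec U=S\vec Z$. Theorem~\ref{thm:main} gives the nonexistence that Bubenik and Holbrook expected, but their conjecture is a more precise algebraic statement.

Let $P_n$ be the distribution function of $|z_2|$ for a uniform point $\vec z$ of the facet $z_1=1$, and let $\alpha_n=\lfloor(n-3)/2\rfloor$. It is shown in \cite{BH} that
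\begin{equation}\label{E:B}
   B_n(s)=\Bigl(1+(n-1)\int_0^1t^{s-1}\,dP_n(t)\Bigr)\prod_{j=0}^{\alpha_n}(s+2j)\qquad(s>0)
\end{equation}
is a monic polynomial of degree $\alpha_n+1$. It is also shown there that a density $g$ for $R$ gives a RBS exactly when $g(e^{-t})$ has Laplace transform
\begin{equation}\label{E:Lq}
   \frac{n\prod_{j=1}^{\alpha_n}(s+2j)}{B_n(s)} .
\end{equation}
The conjecture is that for $n\geq6$ the roots of $B_n$ are real and distinct, and that the residue $b_0$ of \eqref{E:Lq} at the largest root $a_0$ is negative.

\begin{thm} \label{thm:roots}
For every $n\geq6$, the polynomial $B_n$ has $\alpha_n+1$ distinct real roots. Moreover $-3<a_0<-2$ and $b_0<0$.
\end{thm}

\begin{proof}
The function $\psi=\psi_N$ is an even spline of degree $N-1$ and class $C^{N-2}$, with integer knots. Hence
\[
   \frac{\psi(t)}{\psi(0)}=1+\sum_{j\in J}c_jt^j\quad(0\leq t\leq1),\qquad
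   J=\{2,4,\dots,2\alpha_n\}\cup\{N-1\}.
\]
The set $J$ has $\alpha_n+1$ elements. The vector $\vec Z$ is uniform on the union of the $2n$ facets, so the first factor in \eqref{E:B} is $nE|Z_1|^{s-1}$. From $U_1=SZ_1$ we get
\[
   \frac N{s+N-1}\,E|Z_1|^{s-1}=E|U_1|^{s-1}=\frac{\psi(0)}{\psi_n(0)}\Bigl(\frac1s+\sum_{j\in J}\frac{c_j}{s+j}\Bigr).
\]
Therefore, for a constant $C>0$,
\begin{equation}\label{E:BD}
   B_n(s)=C\,D(s)\prod_{j\in J}(s+j),\qquad D(s)=1+\sum_{j\in J}\frac{c_js}{s+j}.
\end{equation}

Let $3=k_1<\dots<k_{\alpha_n}$ be the midpoints between consecutive elements of $J$. We claim that $D(-k_i)>0$ for all $i$. We have $k_i/|k_i-j|\leq1+j/|k_i-j|\leq w_j$, where $w_j=j+1$ if $j$ is at distance at least 2 from the rest of $J$, and $w_j=2j+1$ otherwise. So it suffices to prove
\begin{equation}\label{E:small}
   \sum_{j\in J}w_j|c_j|<1 .
\end{equation}
For $N=5,6,7$ we use the fact that $\psi(t)$ is proportional to $\sum_i(-1)^i\binom Ni(N-2i-t)_+^{N-1}$:
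\[
\begin{array}{c|l|l}
N&\psi\text{ on }[0,1]\text{, up to a factor}&\sum w_j|c_j|\\ \hline
5&115-30t^2+3t^4&(90+15)/115\\
6&1056-240t^2+30t^4-5t^5&(720+270+55)/1056\\
7&5887-1155t^2+105t^4-5t^6&(3465+525+35)/5887
\end{array}
\]
Each entry in the last column is less than 1.

Now let $N\geq8$, so that $w_2=3$ and $w_4=5$. Lemma~\ref{lem:spline}(d) gives $|c_2|\leq3/(2N)$. It also gives $\psi_{m+1}(0)=\int_0^1\psi_m\geq\frac34\psi_m(0)$ for $m\geq3$. This inequality holds for $m=1,2$ as well, since $\psi_1(0)=\psi_2(0)=\frac12$ and $\psi_3(0)=\frac38$. For $1\leq j\leq N-1$ and $0<t<1$, \eqref{E:rec} yields
\[
   \psi^{(j)}(t)=2^{-j}\sum_{i=0}^j(-1)^i\binom ji\psi_{N-j}(t+j-2i).
\]
The coefficients of either sign have total weight $\frac12$, so $|\psi^{(j)}|\leq\frac12\psi_{N-j}(0)$. Thus $|c_j|\leq(4/3)^j/(2\cdot j!)$, and
\[
   \sum_{j\in J}w_j|c_j|\leq\frac9{16}+\frac{5(4/3)^4}{48}+\sum_{j\geq6}\frac{(2j+1)(4/3)^j}{2\cdot j!}
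   <0.57+0.33+0.07<1 .
\]
(The series has first term below $0.051$ and successive ratios below $\frac14$.) This proves \eqref{E:small} and the claim.

By \eqref{E:BD}, $B_n(-k_i)$ has sign $(-1)^i$. Also $B_n(-2)=-2Cc_2\prod_{j\in J\setminus\{2\}}(j-2)>0$, since $c_2<0$ by Lemma~\ref{lem:spline}(d). Near $-\infty$ the sign of $B_n$ is $(-1)^{\alpha_n+1}$. These $\alpha_n+1$ sign changes account for all the roots, and the largest lies in $(-3,-2)$. Finally,
\[
   b_0=\frac{n\prod_{j=1}^{\alpha_n}(a_0+2j)}{B_n'(a_0)}<0,
\]
because $B_n'(a_0)>0$ and only the factor $a_0+2$ is negative.
\end{proof}

Since exact uniformity is out of reach for G--R densities, it remains to ask how close they can come.

\begin{thm} \label{thm:miss}
Let $\delta_n$ be the infimum of $\sup_{|t|\leq1}|P\{X_1\leq t\}-\frac{1+t}2|$ over all $M(n)$--radial vectors $\vec X$ with values in $M(n)$. Then
\[
   \delta_n=\frac1{16n}+O\Bigl(\frac{\log n}{n^2}\Bigr).
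\]
The G--R density proportional to $\|\vec x\|_\infty^{(n-1)/7}$ attains this value, within the stated error.
\end{thm}

\begin{proof}
Let $F$ and $G$ be the distribution functions of $|X_1|$ and $|U_1|$. As $X_1$ is symmetric, the supremum in question is $\Delta/2$, where $\Delta=\sup_{t\geq0}|F(t)-\min(t,1)|$. The function $G$ is concave on $[0,\infty)$, and by \eqref{E:local}
\begin{equation}\label{E:G}
   G(t)=\min(t,1)+\frac{(t-t^3)_+}{2N}+O(N^{-2}).
\end{equation}
If $Y\in[0,1]$ has distribution function $y^a$, with $a>1$, then for $0\leq t\leq1$
\[
   E\min(t/Y,1)=L_a(t):=t+\frac{t-t^a}{a-1}.
\]

By \eqref{E:swap}, the function $\Phi(t)=EG(t/R)$ equals $EF(t/S)$, so $|\Phi-L_N|\leq\Delta$ on $[0,1]$. By concavity $2G(t/2)-G(t)$ is nondecreasing in $t$. Since $R\leq1$, for $0\leq t\leq1$ we get
\[
   \frac{3t^3}{8N}+O(N^{-2})=2G(t/2)-G(t)\leq2\Phi(t/2)-\Phi(t)\leq\frac{t^N}{N-1}+3\Delta .
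\]
The choice $t=1-(\log N)/N$ gives $\Delta\geq\frac1{8N}-O(N^{-2}\log N)$.

For the density in the statement, $R$ has distribution function $r^a$ with $a=8N/7$. For every $j\geq0$,
\[
   E|X_1|^j=\frac a{a+j}\cdot\frac{N+j}N\,E|U_1|^j=\Bigl(\frac87-\frac17\,ER^j\Bigr)E|U_1|^j ,
\]
and hence $F=\frac87G-\frac17\Phi$. Since $(t-t^3)_+$ is Lipschitz on $[0,\infty)$ and $E[1/R-1]=O(1/N)$, \eqref{E:G} gives $\Phi(t)=L_a(t)+(t-t^3)/(2N)+O(N^{-2})$ on $[0,1]$. Therefore
\[
   F(t)-t=\frac{3t-4t^3+t^a}{8N}+O(N^{-2})\qquad(0\leq t\leq1).
\]
On $[0,1]$ the polynomial $3t-4t^3$ takes values in $[-1,1]$, and it is nonpositive for $t\geq\sqrt3/2$. So the numerator is at most $1+(\sqrt3/2)^a$ in absolute value, and $\Delta\leq\frac1{8N}+O(N^{-2})$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CCFR}
R.~Casarin, R.~V. Craiu, L.~Frattarolo, C.~P. Robert, Living on the edge: an unified approach to antithetic sampling, arXiv:2110.15124.

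\bibitem{GH96}
K.~Gerow, J.~Holbrook, Statistical sampling and fractal distributions, Math. Intelligencer 18~(2) (1996) 12--22.

\bibitem{Gerow}
K.~Gerow, An algorithm for random balance sampling, Master's thesis, University of Guelph (1984).

\bibitem{BH}
P.~Bubenik, J.~Holbrook, Densities for random balanced sampling, J. Multivariate Anal. 98 (2007) 350--369, arXiv:math/0608737.

\bibitem{GW}
O.~Gross, R.~Wagner, A continuous Colonel Blotto game, RAND Research Memorandum RM-408 (1950).

\bibitem{GH90}
K.~Gerow, J.~Holbrook, Construction of random balanced samples, working paper (1990), as cited in \cite{BH}.

\bibitem{PW}
M.~D. Perlman, J.~A. Wellner, Squaring the circle and cubing the sphere: circular and spherical copulas, Symmetry 3 (2011) 574--599, arXiv:1101.0145.

\bibitem{BMO}
C.~Bernard, A.~M\"uller, M.~Oesting, $L_p$-norm spherical copulas, arXiv:2206.10180.

\bibitem{GMZ}
P.~Guasoni, E.~Mayerhofer, M.~Zhao, Minimal $L^p$-densities with prescribed marginals, arXiv:2004.05028.

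\bibitem{FMP}
A.~Figalli, F.~Maggi, A.~Pratelli, A refined Brunn--Minkowski inequality for convex sets, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26~(6) (2009) 2511--2519.

\end{thebibliography}

\end{document}
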